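\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Optimal single photon absorption and state transfer with Stark-tuned quantum dot-cavity systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Johne and Fiore found that a two-level quantum dot in a one-sided cavity absorbs a Gaussian photon with probability $0.97$. Frequency chirp defeated their attempts to do better by Stark tuning, and they conjectured that no tuning produces an exactly time-symmetric photon. We prove this conjecture and determine how closely the ideal can be approached. Let $g$ be the dot-cavity coupling, $\kappa$ the cavity decay rate, $2\gamma$ the exciton decay rate and $D$ the tuning range. For small $\lambda=2\gamma+\kappa g^2/D^2$, the minimum error of state transfer between two identical nodes, over all tuning schedules of any duration, is $(2\lambda/r)\ln(\kappa/\lambda)$ to leading order. The rate $r$ is explicit and doubles abruptly at the onset of strong coupling. The law extends to dissimilar nodes and is attained by a train of $2\pi$ Stark pulses. For $\gamma=0$, the minimum absorption error of a Gaussian photon is asymptotically $(4\kappa/r)(g/D)^2\ln(D/g)$, and that of the best time-symmetric photon is four times smaller. All results are analytical.
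\end{abstract}

\maketitle

\section{Introduction}

A quantum network stores information in matter and carries it from node to node by light. Its basic operation is the emission of a photon by one node and the absorption of that photon by another. Absorption is complete only if the incident pulse is the time reverse of a pulse that the receiver could have emitted \cite{Cirac1997,Stobinska2009,Gorshkov2007}. Spontaneous emission, which rises quickly and decays slowly, does not meet this requirement.

The established remedy is a coupling that varies in time. It can be supplied by a Raman transition \cite{Cirac1997,Vasilev2010,Kurpiers2018,Pernas2026}, by a tunable coupling element \cite{Korotkov2011,Srinivasan2014}, or by auxiliary cavities with adjustable frequencies \cite{Johne2015}. More recently the time reversal has been built into static structures. Nodes with three ring resonators reach a calculated transfer probability of $0.993$ \cite{Tian2019}, and near-unit values have been obtained with engineered waveguide dispersion \cite{Kuang2025} and with giant atoms \cite{Diekmann2026}. Each of these schemes needs additional levels or additional photonic elements.

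An exciton in a quantum dot (QD) coupled to one cavity mode has neither. Its natural control is the Stark shift, which was proposed for pulse shaping in Ref.~\cite{Fernee2007}. Johne and Fiore \cite{Johne2011} showed numerically that this system absorbs a Gaussian photon with probability $0.97$, and stores and releases it with fidelity $0.94$. They also found that a Stark ramp which symmetrizes the envelope chirps the photon and lowers the absorption below $0.8$. They conjectured that no ramp gives an exactly symmetric pulse and left the proof open.

Fast modulation offers a way around the chirp. Modulating the frequency of an emitter reshapes its spectrum \cite{Lukin2020} and creates an adjustable sideband coupling to a resonator \cite{Beaudoin2012}. Li \emph{et al.}\ used this coupling to emit shaped microwave photons from a superconducting qubit \cite{Li2024}, which is the closest precedent for the protocol below. For resonators with tunable couplers, Korotkov showed that the transfer time grows as the logarithm of the inverse error, and derived the on/off ratios that the couplers need \cite{Korotkov2011}. We are not aware of earlier work that determines the best performance of frequency control with a fixed coupling.

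In this paper we solve that optimization problem in the limit of small error. We prove a lower bound that covers every schedule and give a protocol that attains it, including the leading constant. Section II sets out the model. Section III proves the conjecture, derives the optimal transfer error and applies it to the absorption of symmetric and Gaussian pulses. Section IV summarizes the results.

\section{Theoretical model}

We use the model of Ref.~\cite{Johne2011} with a broadband waveguide. A two-level exciton couples with strength $g$ to a one-sided cavity, whose energy leaks into the waveguide at rate $\kappa$. The exciton has amplitude decay rate $\gamma$ and is detuned from the cavity by a real, locally integrable function $\Delta(t)$. With one excitation, and in the frame of the cavity, the cavity amplitude $c$ and the exciton amplitude $q$ obey the input-output equations \cite{Gardiner1985}
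\begin{equation}
\begin{aligned}
\dot c&=gq-\tfrac{\kappa}{2}c-\sqrt{\kappa}\,f_{in},\\
\dot q&=-gc-(\gamma+i\Delta)q,
\end{aligned}
\label{eom}
\end{equation}
and $f_{out}=f_{in}+\sqrt\kappa\,c$.

The \emph{emission solution} for a schedule $\Delta(t)$ has $f_{in}=0$, $c(0)=0$ and $q(0)=1$. Its pulse is $f=\sqrt\kappa\,c$. Without input, the population $E=|c|^2+|q|^2$ of the node satisfies
\begin{equation}
\dot E=-|f|^2-2\gamma|q|^2 .
\label{balance}
\end{equation}

Absorption reduces to emission by time reversal \cite{Gorshkov2007}. Let $(c_{ab},q_{ab})$ describe a node that is empty at $t=0$, receives $f_{in}$ and follows the schedule $\Delta(T-t)$. By Eq.~(\ref{eom}), the derivative of $q(T-t)q_{ab}(t)-c(T-t)c_{ab}(t)$ equals $f(T-t)f_{in}(t)$. Hence
\begin{equation}
q_{ab}(T)=\int_0^T f(T-t)f_{in}(t)\,dt .
\label{recip}
\end{equation}

For state transfer, node 1 feeds node 2 through a lossless one-way channel, whose delay we remove by shifting the clock of node 2. The cavities have the same frequency, but $g_j$, $\kappa_j$ and $\gamma_j$ may differ. We write the schedule of the receiver as $\Delta_2(T-t)$. The transfer amplitude and the error are then
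\begin{equation}
a=\int_0^T f_1(t)f_2(T-t)\,dt,\qquad \varepsilon=1-|a|^2,
\label{amp}
\end{equation}
where $f_j$ is the pulse that node $j$ emits under $\Delta_j(t)$. The ground state does not evolve, so $a$ fixes the transfer of any qubit state. We denote by $\varepsilon_*$ the infimum of $\varepsilon$ over all durations $T$ and all measurable schedules with $|\Delta_j|\le D_j$.

Two rates of each node will enter the results. The first is
\begin{equation}
\lambda=2\gamma+\kappa g^2/D^2 ,
\end{equation}
the rate at which an exciton held at large detuning $D$ is lost. The second is
\begin{equation}
r=\begin{cases}\kappa, & 4g>\kappa,\\[2pt]
\kappa/2-\sqrt{\kappa^2/4-4g^2}, & 4g\le\kappa .\end{cases}
\label{rate}
\end{equation}
We call the two cases strong and weak coupling. This places the boundary at the exceptional point of the lossless resonant system, whereas Ref.~\cite{Johne2011} draws it at $g=\kappa$. In weak coupling, $r(\kappa-r)=4g^2$.

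Throughout, $g_j$ and $\kappa_j$ are fixed and the unit of time is chosen so that $\kappa_1=1$. The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on $g_j$ and $\kappa_j$, and $C$ may change from line to line. A bar denotes complex conjugation, and $\|\cdot\|_p$ is the $L^p$ norm in time.

We will use one consequence of damping twice. Suppose that $x=(x_c,x_q)$ obeys the equations without input, with an added forcing $F(t)$. Then $U^2=|x|^2+\kappa\int_0^t|x_c|^2$ satisfies $dU^2/dt\le2|x||F|\le2U|F|$, and so
\begin{equation}
\Big(|x(t)|^2+\kappa\int_0^t|x_c|^2\Big)^{1/2}\le|x(0)|+\int_0^t|F| .
\label{energy}
\end{equation}
This remains true if the coupling carries a time-dependent phase.

\section{Results and Discussion}

\subsection{Symmetry of the emitted pulse}

We call a pulse \emph{time-symmetric} if $f(t_c+t)=e^{i\alpha}\bar f(t_c-t)$ for some real $t_c$ and $\alpha$. The envelope and the instantaneous frequency are then both even about $t_c$. The symmetric chirp that was sought in Ref.~\cite{Johne2011} is therefore allowed.

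\begin{theorem}\label{nogo}
No schedule $\Delta(t)$, bounded or not, makes the node emit a nonzero time-symmetric pulse. This holds for every $g,\kappa>0$ and $\gamma\ge0$, whether the emission starts from an empty cavity at a finite time $t_0$ or extends back to $t_0=-\infty$.
\end{theorem}

\begin{proof}
Put $t_c=0$. The pulse vanishes before $t_0$ and, by symmetry, after $-t_0$, so we may assume $t_0<0$. On the interval $I=(t_0,-t_0)$ the functions $n=|c|^2$ and $|\dot c|^2$ are even. The cavity equation gives
\[
g^2|q|^2=|\dot c|^2+\tfrac{\kappa^2}{4}n+\tfrac{\kappa}{2}\dot n .
\]
The odd part of this identity is $\kappa\dot n(t)=g^2[E(t)-E(-t)]$. Differentiating it and using Eq.~(\ref{balance}), we obtain
\[
\ddot n\le-2g^2n .
\]
Thus $n$ is nonnegative and concave on $I$. If $I$ is the whole line, $n$ is constant, and the inequality forces $n=0$. If $t_0$ is finite, $c(t_0)=0$ gives $n(t_0)=\dot n(t_0)=0$, and concavity again forces $n=0$.
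\end{proof}

This proves the conjecture. It does not say how nearly symmetric a pulse can be, which is the question we turn to next.

\subsection{State transfer using dynamic Stark tuning}

The main result is the following law.

\begin{theorem}\label{main}
Let $\Lambda=\lambda_1+\lambda_2$. If $4g_j\ne\kappa_j$ for both nodes, then as $\Lambda\to0$,
\begin{equation}
\varepsilon_*=\Big(\frac{\lambda_1}{r_2}+\frac{\lambda_2}{r_1}\Big)\ln\frac1\Lambda+O(\Lambda).
\label{law}
\end{equation}
If $4g_j=\kappa_j$ for either node, the same formula holds with remainder $O(\Lambda\ln\ln\Lambda^{-1})$.
\end{theorem}

The law can be read as follows. The population of the receiver can grow no faster than $e^{r_2t}$, so it needs a time $r_2^{-1}\ln(1/\Lambda)$ to rise from the level of the error to order one. During this time the sender is almost fully excited, and no modulation can bring its loss rate below $\lambda_1$. At the end of the transfer the two nodes exchange roles.

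We prove the lower bound here and give the protocol in Sec.~\ref{shaping}. Write $L=\ln(1/\Lambda)$. The first lemma limits how fast a node can be emptied.

\begin{lemma}\label{tail}
Let $2\gamma\le\kappa$. For every schedule and all $0\le t\le T$, the emission solution satisfies
\[
\sqrt{E(T-t)}\le C\big(\sqrt{E(T)}+\gamma\big)e^{rt/2}.
\]
\end{lemma}

\begin{proof}
In strong coupling this follows from $\dot E\ge-\kappa E$. In weak coupling, put $z=r/2g\le1$ and $\mu=(\kappa-r)/2$, so that $g=\mu z$ and $\kappa/2-gz=\mu$. Whatever the detuning, almost everywhere
\[
\tfrac{d}{dt}|c|\le g|q|-\tfrac\kappa2|c|,\qquad
\tfrac{d}{dt}|q|\ge-g|c|-\gamma|q| .
\]
Hence $X=|c|-z|q|$ obeys $\dot X\le-\mu X+\gamma$. Since $X(0)<0$, we have $|c|\le z|q|+\gamma/\mu$ at all times. It follows that $\frac{d}{dt}|q|\ge-\frac r2|q|-2\gamma$, and therefore
\[
|q(T-t)|\le\big(|q(T)|+4\gamma/r\big)e^{rt/2}.
\]
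Together with $|c|\le|q|+\gamma/\mu$, this gives the claim.
\end{proof}

The second lemma says that an excited QD cannot imitate a weak, slowly varying pulse $b$ without paying at the rate $\lambda$.

\begin{lemma}\label{leak}
Let $|\Delta|\le D$, $\gamma\le1$ and $\tau\le D$. Let $b$ be a Lipschitz function and let $0\le\sigma\le1$ on $[0,\tau]$, with
\[
|b|+|\dot b|\le B\sigma,\quad \int_0^t|b|^2\le\sigma(t)^2,\quad\int_0^\tau\sigma\le B .
\]
For the emission solution put $W=\int_0^\tau(|f-b|^2+2\gamma|q|^2)$. If $W\le1/(1+\tau)$, then $W\ge\lambda(\tau-C)$, where $C$ may also depend on $B$.
\end{lemma}

\begin{proof}
Put $d=f-b$. Using $|f|^2\le2|d|^2+2|b|^2$ in Eq.~(\ref{balance}) gives
\begin{equation}
1-E(t)\le2W+2\sigma(t)^2 .
\label{survive}
\end{equation}
Since also $\kappa\int|c|^2\le1$, we find
\begin{equation}
\int_0^\tau|q|^2\ge\tau-C .
\label{excited}
\end{equation}
The cavity equation reads $\sqrt\kappa\,gq=\dot d+\frac\kappa2(d+b)+\dot b$. Multiply it by $\bar q$, integrate, and integrate the term $\bar q\dot d$ by parts. We have $|d|\le C$ and $|\dot q|\le D+C$, so
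\[
\sqrt\kappa\,g(\tau-C)\le(D+C)\int_0^\tau|d|\le(D+C)\sqrt\tau\,\|d\|_2 .
\]
If $\tau\le2C$ there is nothing to prove. Otherwise, square this inequality and use $(\tau-C)^2/\tau\ge\tau-2C$ and $(1+C/D)^{-2}\ge1-2C/D$. As $\tau\le D$, the result is
\[
\|d\|_2^2\ge(\kappa g^2/D^2)(\tau-4C).
\]
Adding $2\gamma$ times Eq.~(\ref{excited}) completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Take any protocol and put $\delta=2(1-|a|)$, so that $\varepsilon=\delta-\delta^2/4$. This is an increasing function of $\delta\in[0,2]$, and it suffices to prove the bound for $\delta$. We may assume $\delta\le\sqrt\Lambda$.

Let $b(t)=e^{i\alpha}\bar f_2(T-t)$, with $\alpha$ chosen so that $\int f_1\bar b=|a|$. Equation (\ref{balance}) gives the exact identity
\begin{equation}
\begin{aligned}
\delta={}&E_1(T)+E_2(T)+\int_0^T|f_1-b|^2dt\\
&+\int_0^T\big[2\gamma_1|q_1(t)|^2+2\gamma_2|q_2(T-t)|^2\big]dt .
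\end{aligned}
\label{budget}
\end{equation}
It is unchanged if the nodes are exchanged and $t\to T-t$.

Put $\sigma(t)=\sqrt{E_2(T-t)}$. The cavity equation of node 2 contains no detuning, so $|b|+|\dot b|\le C\sigma$. Equation (\ref{balance}) gives $\int_0^t|b|^2\le\sigma(t)^2$. By Lemma \ref{tail} there is a constant $K\ge1$ such that
\[
\sigma(t)\le K\sqrt{E_2(T)+\Lambda}\;e^{r_2t/2}.
\]
The right-hand side reaches $1/2$ at the time
\[
\tau_1=\frac1{r_2}\ln\frac1{4K^2[E_2(T)+\Lambda]} .
\]
For small $\Lambda$ this time is positive, and $\tau_1<T$ because $\sigma(T)=1$. Moreover $\int_0^{\tau_1}\sigma\le C$ and $\tau_1\le CL\le D_1$. Lemma \ref{leak} therefore applies to node 1. The interval $[0,\tau_1]$ contributes at least $\lambda_1(\tau_1-C)$ to Eq.~(\ref{budget}).

By symmetry, the interval $[T-\tau_2,T]$ contributes at least $\lambda_2(\tau_2-C)$, where $\tau_2$ is defined with the indices exchanged. The two intervals are disjoint. Indeed, Eq.~(\ref{survive}) gives $E_1\ge\frac12-2\delta>\frac14$ on the first, whereas $E_1\le\frac14$ on the second. Thus
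\[
\delta\ge E_2(T)+\lambda_1\tau_1+E_1(T)+\lambda_2\tau_2-C\Lambda .
\]
Finally, apply $\ln(1+x)\le r_2x+C$ with $x=E_2(T)/\Lambda$. Since $\lambda_1\le\Lambda$, this gives
\[
E_2(T)+\lambda_1\tau_1\ge\lambda_1L/r_2-C\Lambda .
\]
The other pair of terms is bounded in the same way.
\end{proof}

\subsection{Shaping of the photon by a train of Stark pulses}
\label{shaping}

If the coupling could be reduced at will to $gm(t)$, with $0\le m\le1$, a resonant lossless node would obey
\begin{equation}
\dot c_0=gmp_0-\tfrac\kappa2c_0,\qquad \dot p_0=-gmc_0 ,
\label{ideal}
\end{equation}
and would emit the chirp-free pulse $\phi=\sqrt\kappa\,c_0$. We call a solution \emph{admissible} if $c_0,p_0\ge0$ and $c_0^2+p_0^2\le1$. As usual in photon shaping \cite{Cirac1997,Vasilev2010}, the coupling can be read off from the pulse. For a normalized $\phi$ one sets
\begin{equation}
p_0^2=\int_t^\infty\phi^2-c_0^2,\qquad gm=\frac{\dot c_0+\kappa c_0/2}{p_0},
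\label{inverse}
\end{equation}
which solves Eq.~(\ref{ideal}) wherever $p_0>0$.

We imitate $m(t)$ with two detuning levels. Define a switching function $\chi\in\{0,1\}$ on $[0,T]$, together with $S(t)=\int_0^t(\chi-m)$, by repeating the following cycle from $t=0$. First set $\chi=0$ for a time $2\pi/D$. Then set $\chi=1$ for as long as $S<0$. The schedule is
\begin{equation}
\Delta(t)=D[1-\chi(t)]-\nu,\qquad \nu=g^2/D .
\label{train}
\end{equation}
Each Stark pulse decouples the QD and advances its phase by one full turn. The gaps between the pulses make up a fraction $m$ of the time. The offset $\nu$ cancels the dispersive shift of the exciton.

Put $u=\exp[-iD\int_0^t(1-\chi)]$. Then $u=1$ whenever $\chi=1$, so
\begin{equation}
\dot u=-iD(u-\chi),\qquad -2\pi/D\le S\le0 .
\label{udot}
\end{equation}

\begin{lemma}\label{synth}
Let $\gamma=0$ and $D\ge\max(1,g,T)$, and let $(c_0,p_0)$ be admissible on $[0,T]$. Put
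\[
N=1+\int_0^T\phi,\qquad \xi=\sqrt{1-p_0(0)^2}+N/D,
\]
and $\rho=(\kappa/2-iD)^{-1}$. The schedule (\ref{train}) satisfies $|\Delta|\le D$ and $\int\chi p_0\le CN$. Its emission solution obeys $|c-c_0|+\big||q|-p_0\big|\le C\xi$, and
\[
f=\phi+\ell+e+v,\qquad \ell=\sqrt\kappa\,g\rho\,up_0 ,
\]
where
\begin{align*}
&\|e\|_\infty\le C/D,&&\|e\|_1\le CN/D,\\
&\|v\|_2+\|v\|_\infty\le C\xi,&&\|\dot v\|_1\le C(1+T)\xi .
\end{align*}
\end{lemma}

The term $\ell$ is a fast leak. Since $|\rho|\le1/D$, its power is at most $(\kappa g^2/D^2)p_0^2$, which matches the rate in Lemma \ref{leak}.

\begin{proof}
The bound on $\Delta$ follows from $\nu\le D$. Integrating the first of Eqs.~(\ref{ideal}) gives $\int mp_0\le CN$. Both $S$ and $\dot p_0$ are nonpositive, so
\[
\int(\chi-m)p_0=S(T)p_0(T)-\int S\dot p_0\le0 .
\]
During a Stark pulse that starts at $t_k$, we have $|S(t)|p_0(t)\le\int_{t_k}^tmp_0$, because $p_0$ does not increase. Between the pulses, $|S|\le2\pi\chi/D$. Therefore
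\begin{equation}
\int|S|p_0\le\frac{2\pi}{D}\int(m+\chi)p_0\le\frac{CN}{D}.
\label{Sbound}
\end{equation}

With $q=up$, the equations of motion become
\[
\dot c=gup-\tfrac\kappa2c,\qquad\dot p=-g\bar uc+i\nu p .
\]
Put $R=\rho u+S$. Then $|R|\le C/D$ and, by Eq.~(\ref{udot}),
\[
\dot R=u-m-\tfrac{\kappa\rho}{2}(u-\chi).
\]
We compare $(c,p)$ with
\[
c_a=c_0+gRp_0,\qquad p_a=p_0-g\bar Rc_0 .
\]
Substitution gives the residuals $F_c=\dot c_a-gup_a+\frac\kappa2c_a$ and $F_p=\dot p_a+g\bar uc_a-i\nu p_a$ as
\begin{align*}
F_c={}&\tfrac{g\kappa}{2}(\rho\chi+S)p_0+g^2(u\bar R-mR)c_0,\\
F_p={}&\tfrac{g\kappa\bar\rho}{2}(\bar u-\chi)c_0-g\bar R(\dot c_0-i\nu c_0)\\
&+(g^2\rho-i\nu+g^2\bar uS)p_0 .
\end{align*}
The choice of $\nu$ ensures that $|g^2\rho-i\nu|\le\kappa g^2/2D^2$. Hence
\[
|F|\le\frac CD\Big(c_0+mp_0+\chi p_0+\frac1D\Big)+C|S|p_0 ,
\]
and $\|F\|_1\le CN/D$ by Eq.~(\ref{Sbound}) and $T\le D$.

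The difference $x=(c-c_a,\,p-p_a)$ has forcing $-F$ and $|x(0)|\le C\xi$. Equation (\ref{energy}) gives $\|x\|_\infty+\|x_c\|_2\le C\xi$. The equation for $x_c$ then gives $\|\dot x_c\|_1\le C(1+T)\xi$. The lemma follows with $e=\sqrt\kappa\,gSp_0$ and $v=\sqrt\kappa\,x_c$.
\end{proof}

It remains to find a pulse that rises at the fastest rate of the receiver and falls at the fastest rate of the sender.

\emph{The edges.} For one node, solve Eq.~(\ref{ideal}) for $t\ge0$ from $c_0=1/\sqrt\kappa$ and $p_0=\sqrt\kappa/2g$. Take $m=1$ while $p_0>0$, and $m=0$ afterwards. Call the resulting unnormalized pulse $\Phi$. It is positive and continuously differentiable, with $\Phi(0)=1$ and $\dot\Phi(0)=0$.

While $p_0>0$, the ratio $y=c_0/p_0$ obeys
\[
\dot y=g(1+y^2)-\kappa y/2,\qquad y(0)=2g/\kappa .
\]
The initial slope is positive, so $y$ increases and $\dot c_0=p_0(g-\kappa y/2)\le0$. In strong coupling $y$ diverges at a finite time. There $p_0$ vanishes, and from then on the cavity decays freely. In weak coupling $y$ stays below the fixed point $r/2g$, so $m=1$ throughout, and the eigenvalues of the linear system are $-r/2$ and $-(\kappa-r)/2$. In both cases $\Phi$ and $p_0$ are at most $Ce^{-rt/2}$. At $4g=\kappa$ there is an extra factor $1+t$. By the population balance, $\int_0^\infty\Phi^2=1/\kappa+\kappa/4g^2$.

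\emph{The pulse.} We join the edges of the two nodes by a plateau,
\begin{equation}
\phi(s)=A\times\begin{cases}
\Phi_2(-s-t_p),&s\le-t_p,\\
1,&|s|\le t_p,\\
\Phi_1(s-t_p),&s\ge t_p,
\end{cases}
\label{pulse}
\end{equation}
where $A$ normalizes $\phi$. This pulse is admissible for node 1 if $t_p$ is large enough. On the trailing edge this holds by construction. On the plateau, Eq.~(\ref{inverse}) gives $p_0^2=A^2(t_p-s+\kappa_1/4g_1^2)$ and hence $0\le m\le1$. On the leading edge, $p_0^2\ge2A^2t_p$ and $0\le\dot c_0+\kappa_1c_0/2\le CA$, so $0\le m\le C/\sqrt{t_p}$. In the same way $\phi(-s)$ is admissible for node 2. We fix such a $t_p$, which depends only on $g_j$ and $\kappa_j$.

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Put $\tau_1=L/r_2$ and $\tau_2=L/r_1$. If a node has $4g=\kappa$, replace $L$ by $L+2\ln L$ in these definitions. Use the window $-\tau_1\le s\le\tau_2$, so that $T=\tau_1+\tau_2$. Apply the train (\ref{train}) to node 1 with the pulse $\phi(s)$, and to the emission solution of node 2 with the reflected pulse.

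First let $\gamma_j=0$. We have $1/D_j=O(\sqrt\Lambda)$. The decay of the edges gives $N_j=O(1)$, $\xi_j=O(\sqrt\Lambda)$ and $E_j(T)=O(\Lambda)$. It also gives $\int p_{0,j}\le\tau_j+C$, and therefore
\[
\|\ell_j\|_2^2\le(\kappa_jg_j^2/D_j^2)(\tau_j+C).
\]
Let a tilde denote conjugation combined with $t\to T-t$. Then
\begin{equation}
2(1-\mathrm{Re}\,a)=\|f_1-\tilde f_2\|_2^2+E_1(T)+E_2(T),
\label{upper}
\end{equation}
and $\phi$ cancels from the difference:
\[
f_1-\tilde f_2=\ell_1-\tilde\ell_2+e_1-\tilde e_2+v_1-\tilde v_2 .
\]

In the squared norm, every term other than $\|\ell_1\|_2^2$ and $\|\ell_2\|_2^2$ is $O(\Lambda)$, as we now check. The functions $e_j$ and $v_j$ have norm $O(\sqrt\Lambda)$. The overlap of $\ell_1$ and $\tilde\ell_2$ is $O(\Lambda)$, because $p_{0,1}$ decays exponentially for $s>0$ and $\tilde p_{0,2}$ does so for $s<0$. An overlap between an $\ell$ and an $e$ is at most $\|\ell\|_\infty\|e\|_1=O(\Lambda)$. For an overlap between an $\ell$ and a $v$ from either node, we insert $u=\chi+i\dot u/D$ and integrate by parts:
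\[
\Big|\int up_0\bar v\Big|\le\|v\|_\infty\Big(\int\chi p_0+\frac3D\Big)+\frac{\|\dot v\|_1}{D}.
\]
This is $O(\sqrt\Lambda)$ by Lemma \ref{synth}, and the factor $\rho$ in $\ell$ makes the overlap $O(\Lambda)$. Thus
\begin{equation}
2(1-\mathrm{Re}\,a)\le\sum_j\frac{\kappa_jg_j^2}{D_j^2}\,\tau_j+O(\Lambda).
\label{lossless}
\end{equation}

Now restore $\gamma_j$ and keep the same schedules. The difference between the lossy and the lossless solution obeys the lossy equations with forcing $-\gamma_jq_j$, where $q_j$ is the lossless amplitude. By Eq.~(\ref{energy}) and Lemma \ref{synth}, $f_j$ changes in norm by at most
\[
\gamma_j\int|q_j|\le\gamma_j(\tau_j+C).
\]
All pulses have norm at most one, so $a$ changes by at most the sum of these two amounts. We conclude that
\[
\varepsilon\le2(1-\mathrm{Re}\,a)\le\lambda_1\tau_1+\lambda_2\tau_2+O(\Lambda).\qedhere
\]
\end{proof}

For identical nodes with $\gamma=0$ and $4g\neq\kappa$, Theorem \ref{main} becomes
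\begin{equation}
\varepsilon_*=\frac{4\kappa}{r}\,\frac{g^2}{D^2}\Big[\ln\frac Dg+O(1)\Big].
\label{identical}
\end{equation}
The error cannot increase with $D$, so it is strictly positive for every finite tuning range. It tends to zero as the range grows.

The coefficient of $D^{-2}\ln D$ in Eq.~(\ref{identical}) is $\kappa(\kappa-r)$ in weak coupling and $4g^2$ in strong coupling. At fixed $\kappa$ it falls from $\kappa^2$ to $\kappa^2/2$ as $g$ rises to $\kappa/4$. There it drops to $\kappa^2/4$, and then it grows again. The drop occurs because only a strongly coupled QD can pass its whole excitation to the cavity in a finite time. The leading coefficient is thus smallest just on the strong-coupling side of the boundary, although the remainder is not uniform as the boundary is approached.

\subsection{Absorption of symmetric and Gaussian pulses}

We return to the problem posed in Ref.~\cite{Johne2011}, in which one node with $\gamma=0$ receives a symmetric photon from an independent source. The absorption probability $P$ is the exciton population at a chosen time. The Gaussian pulses are resonant with the cavity and have amplitude proportional to $e^{-t^2/2w^2}$.

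\begin{theorem}\label{absorb}
Let $\gamma=0$ and $D\to\infty$. Optimize over all schedules with $|\Delta|\le D$, over the readout time and over the pulses of a given class. For time-symmetric pulses,
\begin{equation}
\inf(1-P)=\frac\kappa r\,\frac{g^2}{D^2}\Big[\ln\frac Dg+O(1)\Big],
\label{sym}
\end{equation}
where $O(1)$ is replaced by $O(\ln\ln D)$ if $4g=\kappa$. For Gaussian pulses of any width,
\begin{equation}
\inf(1-P)=[1+o(1)]\,\frac{4\kappa}r\,\frac{g^2}{D^2}\ln\frac Dg .
\label{gauss}
\end{equation}
\end{theorem}

In the proofs, $L=\ln(1/\lambda)=2\ln(D/g)+O(1)$, and $f$ is extended by zero to $t<0$. Moving the initial time in Eq.~(\ref{recip}) to the distant past gives $P=|\langle\psi,f\rangle|^2$. Here $\psi$ is the conjugated and reversed incident pulse. It belongs to the same class and is centered at some time $t_c$.

\begin{proof}[Proof for symmetric pulses]
Define $(Jf)(t)=\bar f(2t_c-t)$. Choose the constant phases of $\psi$ and $f$ so that $J\psi=\psi$ and $\langle\psi,f\rangle\ge0$. Then $\langle\psi,Jf\rangle=\langle\psi,f\rangle$, and so
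\[
P\le\tfrac14\|f+Jf\|_2^2\le\tfrac12(1+|a|),
\]
with $a=\int f(t)f(2t_c-t)\,dt$. This is either zero or the transfer amplitude of two identical nodes with $T=2t_c$. Hence $1-P\ge\varepsilon_*/4$.

Conversely, for identical nodes the protocol of Sec.~\ref{shaping} has $f_1=f_2=f$. Restrict $f$ to $[0,T]$, put $t_c=T/2$, and take $\psi$ proportional to $f+Jf$. Then
\[
P\ge\tfrac14\|f+Jf\|_2^2=\tfrac12[1-E(T)+\mathrm{Re}\,a].
\]
Equation (\ref{lossless}) and $E(T)=O(\lambda)$ give Eq.~(\ref{sym}).
\end{proof}

\begin{proof}[Proof for Gaussian pulses]
Let $G(x)=\pi^{-1/2}\int_x^\infty e^{-y^2}dy$, so that $\int_t^\infty|\psi|^2=G((t-t_c)/w)$. For large $x$ we have $\ln G(x)=-x^2+O(\ln x)$. Fix $0<\theta<1$.

For the lower bound, choose the phase of $\psi$ so that
\[
\delta=2(1-\sqrt P)=\|f-\psi\|_2^2+E(\infty).
\]
As before, $1-P=\delta-\delta^2/4$, and we may assume $\delta\le\lambda L^2$. Since $f$ vanishes for $t<0$, we have $G(t_c/w)\le\delta$. This implies $t_c\ge[1-o(1)]w\sqrt L$.

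For $t\ge0$ the triangle inequality gives
\[
\Big|\sqrt{E(t)}-\sqrt{G((t-t_c)/w)}\Big|\le\sqrt\delta .
\]
Hence $\ln E=-(1-\theta)^2L+O(\ln L)$ at the time $t_c+(1-\theta)w\sqrt L$, and $\ln E\le-L+O(\ln L)$ at the time $t_c+w\sqrt L$. Lemma \ref{tail} between these two times requires
\[
r\theta w\sqrt L\ge\theta(2-\theta)L-O(\ln L).
\]
As $\theta$ is arbitrary, $w\ge[2-o(1)]\sqrt L/r$ and $t_c\ge[2-o(1)]L/r$.

Now put $\tau=2(1-\theta)L/r$. For $t\le\tau$ and large $L$ we have $(t_c-t)/w\ge\theta\sqrt L/3$. On $[0,\tau]$, both $\psi$ and $\dot\psi$ are therefore exponentially small in $L$. Lemma \ref{leak} applies with $b=\psi$ and $\sigma=1/L$, and gives $\delta\ge\lambda(\tau-C)$. Letting $\theta\to0$ proves the lower bound.

For the upper bound, take $w=(2+\theta)\sqrt L/r$ and $t_c=w\sqrt L$, and use the window $[0,T]$ with $T=2t_c$. Put $\phi=\psi>0$ and $x=(t-t_c)/w$, and define
\[
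H(x)=\frac{e^{-x^2}}{\int_x^\infty e^{-y^2}dy},\qquad h=\frac{H(x)}{w}.
\]
Equation (\ref{inverse}) becomes $p_0^2=G(x)(1-h/\kappa)$ and
\begin{equation}
gm=\frac12\sqrt{h(\kappa-h)}+\frac{(H-2x)\sqrt H}{2w^{3/2}\sqrt{\kappa-h}} .
\label{mgauss}
\end{equation}
The function $H$ exceeds $2x$, and it increases because $H'=H(H-2x)$. It equals $2x+O(1/x)$ as $x\to\infty$ and has Gaussian decay as $x\to-\infty$. Consequently $(H-2x)\sqrt H$ is bounded, and on the window $h\le2r/(2+\theta)+o(1)$. By Eq.~(\ref{rate}), the first term in Eq.~(\ref{mgauss}) stays below $g$ by a margin that does not depend on $L$. The second term tends to zero. The Gaussian is therefore admissible on the window for large $L$.

Lemma \ref{synth} applies with $N=O(L^{1/4})$ and $\xi=O(L^{1/4}\sqrt\lambda)$. Since $G(x)+G(-x)=1$,
\[
\|\ell\|_2^2\le\lambda\int_0^TG\,dt=\lambda t_c=(2+\theta)\lambda L/r .
\]
The quantities $\|e\|_2^2$, $\|v\|_2^2$ and $E(T)$ are $O(\lambda\sqrt L)$, and the weight of $\psi$ outside the window is $O(\lambda)$. Hence
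\[
1-P\le\|f-\psi\|_2^2+E(\infty)\le[2+\theta+o(1)]\lambda L/r .
\]
Letting $\theta\to0$ gives Eq.~(\ref{gauss}).
\end{proof}

The value $0.97$ is thus not a limit of the device. At any fixed ratio $g/\kappa$, a sufficiently long Gaussian photon can be absorbed with probability as close to one as desired, provided that the tuning range is large enough.

The price is speed. The train (\ref{train}) switches on the time scale $1/D$, which is much shorter than $1/g$. Already the slower control of Ref.~\cite{Johne2011} calls for an electrical bandwidth above 50~GHz with typical InAs QDs. The protocol is better suited to emitters with smaller $g$, such as frequency-modulated superconducting qubits \cite{Beaudoin2012,Li2024}. The lower bounds apply unchanged to controls of limited bandwidth. We have not evaluated the constants in the remainders, so the theorems do not give the value of $D$ at which a particular fidelity is first reached. Pure dephasing and intrinsic cavity loss lie outside the model.

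\section{Summary and conclusions}

We have proved that Stark tuning cannot make a two-level QD in a cavity emit an exactly time-symmetric photon, as Johne and Fiore conjectured. The obstruction can nevertheless be made arbitrarily small without additional levels, couplers or resonators. The minimum transfer error between two nodes is given by Eq.~(\ref{law}). Each node contributes its holding loss rate, multiplied by the time that the other node needs to fill or to empty. A train of $2\pi$ Stark pulses attains this error, and no other schedule improves on its leading term. The same methods give the optimal absorption errors of symmetric and Gaussian photons. These laws show how much tuning range and exciton lifetime a network of such nodes needs for a small target error.

\begin{thebibliography}{99}
\bibitem{Cirac1997} J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. \textbf{78}, 3221 (1997).
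\bibitem{Stobinska2009} M. Stobi\'nska, G. Alber, and G. Leuchs, EPL \textbf{86}, 14007 (2009).
\bibitem{Gorshkov2007} A. V. Gorshkov, A. Andr\'e, M. D. Lukin, and A. S. S{\o}rensen, Phys. Rev. A \textbf{76}, 033804 (2007).
\bibitem{Vasilev2010} G. S. Vasilev, D. Ljunggren, and A. Kuhn, New J. Phys. \textbf{12}, 063024 (2010).
\bibitem{Kurpiers2018} P. Kurpiers \emph{et al.}, Nature \textbf{558}, 264 (2018).
\bibitem{Pernas2026} \'A. Pernas and R. Puebla, arXiv:2603.01649.
\bibitem{Korotkov2011} A. N. Korotkov, Phys. Rev. B \textbf{84}, 014510 (2011); arXiv:1103.0592.
\bibitem{Srinivasan2014} S. J. Srinivasan \emph{et al.}, Phys. Rev. A \textbf{89}, 033857 (2014).
\bibitem{Johne2015} R. Johne, R. Schutjens, S. Fattah poor, C.-Y. Jin, and A. Fiore, arXiv:1503.06163.
\bibitem{Tian2019} Z. Tian, P. Zhang, and X.-W. Chen, arXiv:1908.03683.
\bibitem{Kuang2025} Z. Kuang, O. Diekmann, L. Fischer, S. Rotter, and C. Gonzalez-Ballestero, arXiv:2512.20212.
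\bibitem{Diekmann2026} O. Diekmann \emph{et al.}, arXiv:2605.12018.
\bibitem{Fernee2007} M. J. Fern\'ee, H. Rubinsztein-Dunlop, and G. J. Milburn, Phys. Rev. A \textbf{75}, 043815 (2007).
\bibitem{Johne2011} R. Johne and A. Fiore, \emph{Single photon absorption and dynamic control of a coupled quantum dot-cavity system}, arXiv:1110.2364.
\bibitem{Lukin2020} D. M. Lukin \emph{et al.}, arXiv:2003.12591.
\bibitem{Beaudoin2012} F. Beaudoin, M. P. da Silva, Z. Dutton, and A. Blais, Phys. Rev. A \textbf{86}, 022305 (2012).
\bibitem{Li2024} X. Li \emph{et al.}, \emph{On-demand shaped photon emission based on a parametrically modulated qubit}, arXiv:2405.01464.
\bibitem{Gardiner1985} C. W. Gardiner and M. J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
\end{thebibliography}

\end{document}
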